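\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\FS}{\mathrm{FS}}
\DeclareMathOperator{\DF}{DF}
\DeclareMathOperator{\Fut}{Fut}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\osc}{osc}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\title[Entropy and optimal degenerations]{Entropy along the K\"ahler-Ricci flow and Donaldson-Futaki invariants of optimal degenerations}
\author{Claude}
\date{Autonomous unpublished manuscript}
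\subjclass[2020]{Primary 53C55; Secondary 53E30, 32Q26}
\keywords{K\"ahler-Ricci flow, optimal degeneration, greatest Ricci lower bound, entropy}

\begin{document}

\begin{abstract}
We give a short proof of Takahashi's theorem, which bounds the Donaldson-Futaki invariant of the optimal degeneration of a Fano manifold in terms of the greatest Ricci lower bound. The estimate is made on the smooth K\"ahler-Ricci flow, at finite time. The maximum principle bounds the growth of the entropy, and this limits how fast the K-energy can decrease. The singular limit is used only to identify the rate of decrease with the Donaldson-Futaki invariant.
\end{abstract}

\maketitle

%==============Section 1==========================
\section{Introduction}\label{int}

Since the solution of the Yau-Tian-Donaldson conjecture \cite{CDS15,Tia15}, it is known that the existence of a K\"ahler-Einstein metric on a Fano manifold is decided by the Donaldson-Futaki invariants of its special degenerations. For an unstable manifold one may go on to ask for a canonical destabilizer, and for the size of its invariant.

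The K\"ahler-Ricci flow provides such a destabilizer. Let $X$ be a Fano manifold of dimension $n$, and put $V:=(-K_X)^n$. The Ricci potential $\rho$ of a K\"ahler metric $\omega\in c_1(X)$ is given by
\[
\Ric(\omega)-\omega=dd^c\rho,\qquad \int_X e^{\rho}\omega^n=V.
\]
By Chen-Wang \cite{CW20} and Chen-Sun-Wang \cite{CSW18}, the flow
\begin{equation}\label{krf}
\partial_t\omega_t=-\Ric(\omega_t)+\omega_t,\qquad \omega_0\in c_1(X),
\end{equation}
converges to a possibly singular K\"ahler-Ricci soliton $(Y,\omega_Y,W_Y)$, and it determines an $\R$-degeneration $\cX_a$ of $X$. Dervan-Sz\'ekelyhidi \cite{DS20} proved that $\cX_a$ is optimal for the functional $H(\omega):=\int_X\rho e^{\rho}\omega^n$.

The soliton vector field is rarely explicit, so one would like to estimate $\DF(\cX_a)$ by a more accessible number. Takahashi did this with the greatest Ricci lower bound
\[
R(X):=\sup\{r\in[0,1] \mid \Ric(\omega)>r\omega \text{ for some K\"ahler metric } \omega\in c_1(X)\},
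\]
which is positive by Yau's theorem. Our purpose is to give a simpler proof of his result.

\begin{thm}[{\cite[Theorem 1.1]{Tak20}}]\label{main}
Let $X$ be a Fano manifold of dimension $n$. Let $\cX_a$ and $(Y,\omega_Y,W_Y)$ be produced by the flow \eqref{krf} from an arbitrary initial metric. Then
\[
\DF(\cX_a)\geq-\frac{1-R(X)}{R(X)}\,nV.
\]
Moreover, if $\rho_Y$ is the Ricci potential of $\omega_Y$, then $\DF(\cX_a)$ is equal to
\[
\Fut(W_Y):=-\int_Y|\nabla\rho_Y|^2\omega_Y^n=-\int_Y|W_Y|^2\omega_Y^n.
\]
\end{thm}

In the arXiv version of \cite{Tak20} the last two integrals are printed without the minus sign. The definition of $\DF$ used there requires this sign, and without it the inequality would be trivial.

We deduce Theorem \ref{main} from the following estimate for the K-energy $M$, which does not mention the limit of the flow.

\begin{thm}\label{decay}
Let $\omega_t$ solve \eqref{krf} and let $0<r<R(X)$. There is a constant $C$ such that
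\[
M(\omega_t)\geq-\frac{1-r}{r}\,nVt-C\qquad\text{for all } t\geq0.
\]
\end{thm}

The reason is easy to state. The lower bound for the scalar curvature says that $\omega_t^n$ grows at most like $e^{nt}$, so the entropy of $\omega_t^n$ is at most $nVt+O(1)$. Up to a bounded term, the twisted K-energy with parameter $r$ is a convex combination of $M$ and the entropy, and it is bounded below. Theorem \ref{main} follows because $\frac{d}{dt}M(\omega_t)$ tends to $\DF(\cX_a)$.

The idea of combining a scalar curvature bound with Sz\'ekelyhidi's theorem on the twisted K-energy \cite{Sze11} is Takahashi's. He transports both facts to the singular space $Y$. For this he approximates $\cX_a$ by test configurations, applies the slope formulas of \cite{BHJ19} along geodesic rays, and uses the $H$-invariant to find the constant in the soliton equation. He then compares the top weight of the action with $\max_Y\rho_Y$ by an analysis at a fixed point which may be singular. Combining the two facts on $X$ removes all of these steps. We retain Sz\'ekelyhidi's theorem and the convergence theory of the flow, the latter being needed even to state Theorem \ref{main}.

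Some related arguments should also be mentioned. Tosatti \cite{Tos10} observed, for flows with bounded curvature, that the K-energy decreases at least linearly when the limit solitons are non-trivial. Entropy bounds along geometric flows are used by Hisamoto \cite{His19} to construct geodesic rays. The identity $\DF(\cX_a)=\Fut(W_Y)$ is not new. We include a proof, which relies on the familiar description of the Futaki invariant as the slope of an energy functional (see \cite{BN14}).

Finally we recall the two applications in \cite{Tak20}. In each dimension, $V$ is bounded above \cite{KMM92} and $R(X)$ is bounded away from zero (see \cite[Corollary 2.1]{GPSS18}). Also $\inf H\leq-\DF(\cX_a)$ by \cite[Lemma 2.5 and Theorem 3.2]{DS20}. Hence Theorem \ref{main} gives the following.

\begin{cor}[\cite{Tak20}]
There is a constant $F(n)$ such that every $n$-dimensional Fano manifold $X$ satisfies
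\[
\Fut(W_Y)\geq-F(n),\qquad \inf_{\omega\in c_1(X)}H(\omega)\leq\frac{1-R(X)}{R(X)}\,nV.
\]
\end{cor}

%==============Section 2==========================
\section{Preliminaries}\label{pre}

We write $dd^c=\frac{\sqrt{-1}}{2\pi}\partial\bar\partial$ and $\omega=\frac{\sqrt{-1}}{2\pi}g_{i\bar j}\,dz^i\wedge d\bar z^j$. We put $\Delta f=g^{i\bar j}f_{i\bar j}$ and $|\nabla f|^2=g^{i\bar j}f_if_{\bar j}$. The scalar curvature is $S=\tr_\omega\Ric(\omega)$, so that $\Delta\rho=S-n$.

Take the initial metric $\omega_0$, with Ricci potential $\rho_0$, as the reference metric. For $\omega=\omega_0+dd^c\phi$, the K-energy $M$ and Aubin's functional $\cJ=I-J\geq0$ vanish at $\omega_0$ and have the variations
\[
\delta M=\int_X\delta\phi\,(n-S)\,\omega^n,\qquad
\delta\cJ=\int_X\delta\phi\,(\tr_\omega\omega_0-n)\,\omega^n.
\]
Their sum is the entropy up to a bounded term:
\begin{equation}\label{ent}
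(M+\cJ)(\omega)=\int_X\log\frac{\omega^n}{\omega_0^n}\,\omega^n+\int_X\rho_0\,(\omega_0^n-\omega^n).
\end{equation}
This is the formula of Tian and Chen \cite{Che00}. To check it, note that both sides vanish at $\omega_0$, and that the variation of the right-hand side is
\[
\int_X\delta\phi\;\Delta\Big(\log\frac{\omega^n}{\omega_0^n}-\rho_0\Big)\,\omega^n=\int_X\delta\phi\,(\tr_\omega\omega_0-S)\,\omega^n.
\]
The invariant $R(X)$ enters through the next result.

\begin{thm}[{Sz\'ekelyhidi \cite[Theorem 1]{Sze11}}]\label{sze}
If $0<r<R(X)$, then $M+(1-r)\cJ$ is bounded below on the K\"ahler metrics in $c_1(X)$.
\end{thm}

Next we recall the Donaldson-Futaki invariant. Suppose that the weights of a degeneration in degree $k$ have sum $b_0k^{n+1}+b_1k^n+O(k^{n-1})$ for sufficiently divisible $k$. As in \cite{Tak20}, we set
\[
\DF:=n!\,(2b_1-nb_0).
\]
For the anticanonical polarization, this number is unchanged when every weight in degree $k$ is shifted by $ck$, with $c$ a constant.

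Let $Y$ be a $\Q$-Fano variety. Let $W$ be a holomorphic vector field on $Y$ whose imaginary part generates a compact torus of automorphisms. We write $\DF(Y,W)$ for the invariant whose weights are the eigenvalues of the Lie derivative $L_W$ on $H^0(Y,-kK_Y)$. A Hermitian metric $h$ on $-K_Y$ is a volume form on $Y_\reg$. If it is smooth there, we put
\[
\theta_h:=-\frac{L_Wh}{h}.
\]
For example, take $-mK_Y$ very ample, with a basis of sections $s_i$ which are eigenvectors for the torus, say $L_Ws_i=\lambda_is_i$. The Fubini-Study metric $h_\FS=(\sum|s_i|^2)^{-1/m}$, with curvature $\omega_\FS$, has $\theta_\FS=\sum\lambda_i|s_i|^2/(m\sum|s_i|^2)$, and one has the standard formula
\begin{equation}\label{fs}
\DF(Y,W)=\int_Y\theta_\FS\,\omega_\FS^n.
\end{equation}
Indeed, both sides are linear on the Lie algebra of the torus, so we may assume that $W$ generates a $\C^*$-action. Let $\cY\to\P^1$ be the compactified product configuration and let $d=(-K_{\cY/\P^1})^{n+1}$. Riemann-Roch gives $b_0=d/(n+1)!$ and $b_1=d/(2\,n!)$ (see \cite[Section 3]{BHJ17}). Thus $\DF(Y,W)=n!\,b_0$, which is the integral in \eqref{fs} by \cite[Proposition 3]{Don05}.

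We need \eqref{fs} for less regular metrics. For continuous metrics $h$ and $h'=e^{-u}h$ on $-K_Y$ with semipositive curvatures $\omega$ and $\omega'$, the Monge-Amp\`ere energy is
\[
E(h',h):=\frac1{n+1}\sum_{i=0}^n\int_Yu\,\omega^i\wedge(\omega')^{n-i}.
\]
The products are those of Bedford-Taylor, and they put no mass on $Y\setminus Y_\reg$. The energy is invariant under automorphisms of $Y$, satisfies $E(h'',h)=E(h'',h')+E(h',h)$, and obeys
\begin{equation}\label{conc}
\int_Yu\,(\omega')^n\leq E(h',h)\leq\int_Yu\,\omega^n
\end{equation}
(see \cite[Section 1]{BBEGZ19}).

\begin{lem}\label{fut}
Let $h$ be a continuous metric on $-K_Y$ which is smooth on $Y_\reg$ and has semipositive curvature $\omega$. If $\theta_h$ is real and bounded, then $\DF(Y,W)=\int_Y\theta_h\,\omega^n$.
\end{lem}

\begin{proof}
Let $F_s$ be the flow of $\operatorname{Re}W$. Since $\theta_h$ is real, on $Y_\reg$ we have $F_s^*h=e^{-u_s}h$ with $u_s=\int_0^s\theta_h\circ F_\sigma\,d\sigma$. We apply \eqref{conc} and change variables by $F_s$ on the left. For $s>0$ this gives
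\[
\int_{-s}^0\int_Y(\theta_h\circ F_\sigma)\,\omega^n\,d\sigma\leq E(F_s^*h,h)\leq\int_0^s\int_Y(\theta_h\circ F_\sigma)\,\omega^n\,d\sigma.
\]
By bounded convergence, $E(F_s^*h,h)/s\to\int_Y\theta_h\,\omega^n$ as $s\searrow0$. The same holds for $h_\FS$. But the cocycle property and invariance give
\[
E(F_s^*h,h)-E(F_s^*h_\FS,h_\FS)=E(F_s^*h,F_s^*h_\FS)-E(h,h_\FS)=0.
\]
So the two limits agree, and \eqref{fs} proves the lemma.
\end{proof}

%==============Section 3==========================
\section{Proof of Theorem \ref{main}}\label{prf}

We first prove the estimate at finite time.

\begin{proof}[Proof of Theorem \ref{decay}]
Along \eqref{krf} the scalar curvature satisfies $\partial_tS=\Delta S+|\Ric|^2-S$. Choose $A\geq0$ with $S\geq-A$ at $t=0$. By the maximum principle $S\geq-Ae^{-t}$, and therefore
\[
\partial_t\log\frac{\omega_t^n}{\omega_0^n}=n-S\leq n+Ae^{-t},\qquad\text{so}\qquad\log\frac{\omega_t^n}{\omega_0^n}\leq nt+A.
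\]
Inserting this in \eqref{ent}, we get $(M+\cJ)(\omega_t)\leq V(nt+A+\osc_X\rho_0)$. Now write
\[
rM=\big(M+(1-r)\cJ\big)-(1-r)(M+\cJ).
\]
The first term is bounded below by Theorem \ref{sze}. Hence $rM(\omega_t)\geq-(1-r)nVt-C'$ with $C'$ independent of $t$.
\end{proof}

It remains to identify the slope of $M(\omega_t)$. We use the convergence theory in the following form, where $\rho_t$ is the Ricci potential of $\omega_t$. Part (i) is due to Perelman \cite{ST08}. Parts (ii) and (iii) are from \cite{CW20} and \cite[Section 3]{CSW18}; see also \cite[Theorem 3.4 and the proof of Lemma 3.5]{DS20}.

\begin{thm}\label{conv}
Let $\omega_t$ solve \eqref{krf}.
\begin{enumerate}
\item[(i)] The functions $\rho_t$, $|\nabla\rho_t|$ and $\Delta\rho_t$ are bounded uniformly in $t$.

\item[(ii)] There is a $\Q$-Fano variety $Y$ with $(-K_Y)^n=V$, and a continuous metric $h_Y$ on $-K_Y$ whose curvature $\omega_Y$ is a smooth K\"ahler form on $Y_\reg$, with the following properties. Every sequence of times tending to infinity has a subsequence $t_j$ along which the metrics and complex structures converge in $C^\infty_{\rm loc}(Y_\reg)$ to those of $Y$, after pulling back by open embeddings $\Phi_j\colon U_j\to X$ of an exhaustion $U_j$ of $Y_\reg$. Writing $h_Y=e^{\rho_Y}\omega_Y^n$, the field $W_Y=g_Y^{i\bar j}(\partial_{\bar j}\rho_Y)\,\partial_i$ is holomorphic, and its imaginary part generates a compact torus of automorphisms of $Y$.

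\item[(iii)] For large and divisible $k$, the weights of $\cX_a$ in degree $k$ are those of $W_Y$ on $H^0(Y,-kK_Y)$, up to a shift by $ck$. In particular $\DF(\cX_a)=\DF(Y,W_Y)$.
\end{enumerate}
\end{thm}

The sign and scale of the action in (iii) are those of \cite{Tak20}, for which $\rho_Y$ is a Hamiltonian. When $W_Y=0$, the degeneration $\cX_a$ is understood to be trivial.

\begin{proof}[Proof of Theorem \ref{main}]
Take any sequence of times tending to infinity, and a subsequence $t_j$ as in (ii). By (i) and elliptic estimates for $\Delta\rho_t=S-n$, we may assume that $\Phi_j^*\rho_{t_j}$ converges in $C^\infty_{\rm loc}(Y_\reg)$. The limit differs from $\rho_Y$ by a pluriharmonic function on $Y_\reg$, which is constant because $Y$ is normal and projective. So $|\nabla\rho_{t_j}|^2$ and $\Delta\rho_{t_j}$ converge locally uniformly to $|\nabla\rho_Y|^2$ and $\Delta\rho_Y$, and by (i) all these functions have a common bound.

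No volume is lost in the limit. Indeed, for a compact set $K\subset Y_\reg$, the volume of $X\setminus\Phi_j(K)$ tends to $V-\int_K\omega_Y^n$, which can be made arbitrarily small. Consequently
\begin{equation}\label{lim}
\begin{split}
\int_Y|\nabla\rho_Y|^2\omega_Y^n&=\lim_{j\to\infty}\int_X|\nabla\rho_{t_j}|^2\omega_{t_j}^n,\\
\int_Y\Delta\rho_Y\,\omega_Y^n&=\lim_{j\to\infty}\int_X\Delta\rho_{t_j}\,\omega_{t_j}^n=0.
\end{split}
\end{equation}
For the field $W_Y$ and the metric $h_Y=e^{\rho_Y}\omega_Y^n$ we have $\theta_{h_Y}=-|\nabla\rho_Y|^2-\Delta\rho_Y$, which is real and bounded. By (iii), Lemma \ref{fut} and \eqref{lim},
\[
\DF(\cX_a)=\int_Y\theta_{h_Y}\,\omega_Y^n=-\int_Y|\nabla\rho_Y|^2\omega_Y^n=\Fut(W_Y).
\]
This is the second assertion of the theorem.

Since $\partial_t\omega_t=-dd^c\rho_t$, the variation formula for $M$ gives
\[
\frac{d}{dt}M(\omega_t)=\int_X\rho_t\,\Delta\rho_t\,\omega_t^n=-\int_X|\nabla\rho_t|^2\omega_t^n.
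\]
We have shown that every sequence of times tending to infinity has a subsequence along which this derivative tends to $\DF(\cX_a)$. Hence it tends to $\DF(\cX_a)$ as $t\to\infty$, and Theorem \ref{decay} yields
\[
\DF(\cX_a)=\lim_{t\to\infty}\frac{M(\omega_t)}{t}\geq-\frac{1-r}{r}\,nV
\]
for every $r\in(0,R(X))$. Taking the supremum over $r$ proves the first assertion.
\end{proof}

%==============References==========================
\end{document}
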